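\documentclass[reqno, 11pt]{amsart}

\usepackage[text={155mm, 235mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}

\begin{document}

\title[The Bott-Chern blow-up formula]{A short proof of the Bott-Chern blow-up formula via the Poincar\'e-Lelong equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


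\begin{abstract}
We give a short proof of the Yang-Yang blow-up formula for Bott-Chern cohomology.
Its only analytic ingredients are the Dolbeault-Grothendieck lemma and the Poincar\'e-Lelong equation for a smooth divisor.
We recover the bimeromorphic invariance of the non-K\"ahlerness degrees and of the $\partial\db$-Lemma for threefolds, and we obtain the projective bundle formula for the exceptional divisor as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

The $\partial\db$-Lemma holds on compact K\"ahler manifolds, and it descends along modifications of compact complex manifolds \cite[Theorem 5.22]{DGMS75}.
Whether it also ascends is a question about the Bott-Chern cohomology of blow-ups, by weak factorization \cite{AKMW02} and the numerical criterion of Angella-Tomassini \cite{AT13}.
This led S. Yang and X. Yang to the following formula.

\begin{thm}[{\cite[Theorem 1.2]{YY17}}]\label{Thm1}
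Let $X$ be a compact complex manifold of dimension $n$, and let $\pi:\tilde{X}\to X$ be its blow-up along a closed complex submanifold $Z$ of codimension $r\geq2$.
Write $E=\pi^{-1}(Z)$ and $\rho=\pi|_{E}:E\to Z$. Then
\begin{itemize}
\item[(i)] $H^{p,q}_{BC}(\tilde{X})\cong H^{p,q}_{BC}(X)\oplus\bigl(H^{p,q}_{BC}(E)/\rho^{*}H^{p,q}_{BC}(Z)\bigr)$ when $1\leq p,q\leq n$;
\item[(ii)] $H^{p,q}_{BC}(\tilde{X})\cong H^{p,q}_{BC}(X)$ when $p=0$ or $q=0$.
\end{itemize}
\end{thm}

They used it to settle the question in dimension three.

\begin{thm}[{\cite[Theorem 1.3]{YY17}}]\label{Thm2}
Two bimeromorphic compact complex threefolds have the same non-K\"ahlerness degrees $\Delta^{0},\dots,\Delta^{6}$.
In particular, if one of them satisfies the $\partial\db$-Lemma, then both do.
\end{thm}

Counterexamples to the last assertion in every dimension $n\geq4$ are given in a recent preprint of Liu-Rao \cite{LR26}.

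Theorem \ref{Thm1} has been reproved and extended several times: to double complexes by Stelzig \cite{Ste18a}, to non-compact manifolds by Meng \cite{Men20}, to Bott-Chern hypercohomology by Yang-Yang \cite{YY22}, and to derived categories by Liu-Rao \cite{LR26}.
Stelzig's is the shortest proof we know of.
Both it and the original proof rest on the isomorphisms
\begin{equation}\label{GN}
R^{q}\pi_{*}\Omega^{p}_{\tilde{X}}\cong\iota_{*}R^{q}\rho_{*}\Omega^{p}_{E}\qquad(q\geq1)
\end{equation}
of Gros \cite{Gro85} and Guill\'en-Navarro Aznar \cite[Proposition 3.3]{GN02}, where $\iota:Z\hookrightarrow X$ is the inclusion.
These carry the main difficulty.
Their proof combines Bott's vanishing theorem with the Grauert-Remmert vanishing theorem for projective morphisms; see \cite[Lemma 4.1]{RYY18} and \cite[Section 4]{Men18}.
To pass from \eqref{GN} to Theorem \ref{Thm1}, Stelzig compares two Leray spectral sequences, and he uses the Dolbeault projective bundle formula (derived from Borel's spectral sequence) and his structure theory of double complexes \cite{Ste18b}.

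\begin{prob}
Can Theorem \ref{Thm1} be proved directly with forms and currents, without these tools?
\end{prob}

We show that it can.
The blow-up of a polydisc is an open subset of a line bundle $L$ over the exceptional divisor.
A $\db$-closed $(p,q)$-form on it, with $q\geq1$, is exact away from the zero section, because its direct image is exact on the polydisc.
It is therefore cohomologous to a form with compact support along the fibres of $L$.
Such a form is in turn cohomologous to a pull-back from the zero section, because the fibrewise diagonal of $L$ is a divisor whose Chern form comes from the base.
This argument (Lemmas \ref{local} and \ref{line}) replaces \eqref{GN}, and the rest of the proof is formal.
It uses no spectral sequence and no projective bundle formula; not even the Dolbeault cohomology of projective space is needed.
It also applies to non-compact $X$.

Section \ref{Prelim} lists the textbook facts that we use and proves a lemma on double complexes.
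Theorem \ref{Thm1} is proved in Section \ref{blow-up} and Theorem \ref{Thm2} in Section \ref{threefolds}.
Section \ref{remark} shows that the same local argument computes the quotient in Theorem \ref{Thm1} (i).

To our knowledge, the proof of Lemma \ref{local} is new; the following ingredients are not.
The comparison map \eqref{Phi} and the statements of Lemma \ref{algebra} and Propositions \ref{general} and \ref{explicit} are due to Stelzig \cite{Ste18a,Ste18b}.
Our proof of Lemma \ref{algebra} is a mapping cone version of the description of Bott-Chern cohomology by Demailly and Schweitzer \cite[VI, \S12]{Dem12}, \cite{Sch07}.
Direct images of currents are a classical tool for modifications \cite{Wel74,DGMS75}.
Lemma \ref{line} is a Dolbeault analogue of the relation between the Thom isomorphism and the Euler class \cite[\S\S6, 12]{BT82}.
For centres with a holomorphically contractible neighbourhood, Angella-Suwa-Tardini-Tomassini \cite{ASTT17} studied blow-ups through Dolbeault-Thom classes, and Meng \cite[Lemma 4.7]{Men20} derived a self-intersection formula from the Poincar\'e-Lelong equation.

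\section{Preliminaries}\label{Prelim}

\subsection{Cohomologies of complex manifolds}
Let $(A^{\bullet,\bullet},\partial,\db)$ be a double complex of $\CC$-vector spaces, always assumed to have finitely many non-zero components.
We write $H_{\partial}$, $H_{\db}$ and $H_{dR}$ for its cohomologies with respect to $\partial$, $\db$ and $d=\partial+\db$.
Its \emph{Bott-Chern} and \emph{Aeppli} cohomologies are
$$
H_{BC}=\frac{\ker\partial\cap\ker\db}{\im\partial\db},
\qquad
H_{A}=\frac{\ker\partial\db}{\im\partial+\im\db}.
$$
For a complex manifold $M$, let $\A(M)\subset\D(M)$ be the double complexes of smooth forms and of currents, and put $H_{\sharp}(M)=H_{\sharp}(\A(M))$.

If a holomorphic map $f$ is proper on the support of a current $T$, then $f_{*}T$ is defined, and $f_{*}$ commutes with $\partial$, $\db$ and conjugation.
If $f$ is a fibre bundle and $T$ is smooth, then $f_{*}T$ is the smooth form obtained by integration along the fibres.
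This operation commutes with pull-back of bundles and satisfies $f_{*}(f^{*}\eta\wedge T)=\eta\wedge f_{*}T$ (cf. \cite[I, \S2]{Dem12}).
Apart from this, the proof of Theorem \ref{Thm1} quotes only three facts.

\begin{itemize}
\item[(F1)] \emph{Dolbeault-Grothendieck} \cite[\S\S0.2, 3.1]{GH78}.
For every $M$, the inclusion $\A(M)\subset\D(M)$ induces an isomorphism on $H_{\db}$.
In particular, a $\db$-closed $(p,0)$-current is a holomorphic form.
If $M$ is a polydisc, then $H^{p,q}_{\db}(M)=0$ for $q\geq1$.

\item[(F2)] \emph{Poincar\'e-Lelong} \cite[V, \S13]{Dem12}.
Let $s$ be a holomorphic section of a Hermitian holomorphic line bundle with first Chern form $c$.
Suppose that $s$ is transverse to the zero section, and let $\Gamma=\{s=0\}$.
Then $[\Gamma]-c=\db g$ for a current $g$, namely a constant multiple of $\partial\log|s|^{2}$.

\item[(F3)] \emph{Fine sheaves} \cite[\S8.1]{Voi02}.
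Consider a morphism between bounded complexes of fine sheaves on a manifold.
If it induces isomorphisms on the cohomology of all stalks, then it does so on the cohomology of global sections.
\end{itemize}

\subsection{From Dolbeault to Bott-Chern cohomology}

\begin{lem}\label{algebra}
If a morphism $f$ of double complexes induces isomorphisms on $H_{\db}$ and $H_{\partial}$, then it induces isomorphisms on $H_{dR}$, $H_{BC}$ and $H_{A}$.
\end{lem}

\begin{proof}
Fix $p,q\in\mathbb{Z}$ and put $k=p+q$.
The total complex of a double complex $A$ has the subcomplex and the quotient complex
$$
F=\bigoplus_{s\geq p}A^{s,t},\qquad G=A\Big/\bigoplus_{t\geq q}A^{s,t}.
$$
Let $u:F\to G$ be the natural map and $C$ its shifted cone:
$$
C^{m}=F^{m}\oplus G^{m-1},\qquad d_{C}(x,y)=(dx,\,ux-dy).
$$
The complex $F$ is a finite iterated extension of columns $(A^{s,\bullet},\db)$, and $G$ is one of rows $(A^{\bullet,t},\partial)$.
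By the five lemma, $f$ induces isomorphisms on $H(F)$ and $H(G)$, hence on $H(C)$.
Taking $p\ll0$ in $H(F)$ settles $H_{dR}$.
It now suffices to identify $H^{k}(C)$ with $H^{p,q}_{BC}$ and $H^{k-1}(C)$ with $H^{p-1,q-1}_{A}$, naturally in $A$.

The complexes
$$
K=\ker u=\bigoplus_{s\geq p,\,t\geq q}A^{s,t},\qquad R=\coker u=\bigoplus_{s<p,\,t<q}A^{s,t}
$$
lie in degrees $\geq k$ and $\leq k-2$, respectively.
Embed $K$ in $C$ by $x\mapsto(x,0)$.
The kernel of the projection $C/K\to R[-1]$ is the shifted cone of the isomorphism $F/K\to u(F)$, so it is acyclic.
Hence $H^{m}(C/K)=H^{m-1}(R)$, and there is an exact sequence
$$
0\longrightarrow H^{k-1}(C)\longrightarrow H^{k-2}(R)\stackrel{\delta}{\longrightarrow}H^{k}(K)\longrightarrow H^{k}(C)\longrightarrow0 .
$$
Here $H^{k-2}(R)=A^{p-1,q-1}/(\im\partial+\im\db)$ and $H^{k}(K)=A^{p,q}\cap\ker d$.
For $y\in A^{p-1,q-1}$ we have $\db y=0$ in $G$, so $d_{C}(\partial y,y)=(\db\partial y,0)$.
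Thus $\delta=\db\partial$, whose kernel is $H^{p-1,q-1}_{A}$ and whose cokernel is $H^{p,q}_{BC}$.
\end{proof}

We apply the lemma only to maps that commute with complex conjugation, for which the hypothesis on $H_{\partial}$ follows from that on $H_{\db}$.
For instance, by (F1) we may identify
\begin{equation}\label{currents}
H_{\sharp}(\D(M))=H_{\sharp}(M),\qquad\sharp\in\{\db,dR,BC,A\}.
\end{equation}

\section{Blow-up formula of Bott-Chern cohomology}\label{blow-up}

We keep the notation of Theorem \ref{Thm1}, but $X$ need not be compact.
Let $j:E\hookrightarrow\tilde{X}$ be the inclusion.
For $U\subset X$ open, put $\tilde{U}=\pi^{-1}(U)$, $Z_{U}=Z\cap U$ and $E_{U}=E\cap\tilde{U}$.
Since $\pi$ is proper and is biholomorphic outside sets of measure zero, $\pi_{*}\pi^{*}\eta=\eta$ for $\eta\in\A(U)$.
Fix a first Chern form $h$ of the line bundle $\mathcal{O}_{E}(1)$ on $E=\PP(N_{Z/X})$.
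It is a closed real $(1,1)$-form, and $h^{r-1}$ has integral $1$ over each fibre of $\rho$.

\subsection{Case of $1\leq p,q\leq n$}
Theorem \ref{Thm1} (i) is contained in the following statement, which holds in all degrees.

\begin{prop}\label{general}
For $\sharp\in\{\db,dR,BC,A\}$, the map $\rho^{*}:H_{\sharp}(Z)\to H_{\sharp}(E)$ is injective, and
$$
(\pi_{*},j^{*}):H_{\sharp}(\tilde{X})\longrightarrow H_{\sharp}(X)\oplus\bigl(H_{\sharp}(E)/\rho^{*}H_{\sharp}(Z)\bigr)
$$
is an isomorphism.
\end{prop}

Call a chart $V=P\times W$ of $X$ \emph{adapted} if $P\subset\CC^{r}$ and $W\subset\CC^{n-r}$ are polydiscs centred at $0$ and $Z_{V}=\{0\}\times W$.
Then $E_{V}=\PP^{r-1}\times W$, and the restriction of $\mathcal{O}_{E}(-1)$ to $E_{V}$ is
$$
\tau:L=\{(z,\ell,w)\in\CC^{r}\times\PP^{r-1}\times W\mid z\in\ell\}\longrightarrow E_{V},\qquad\tau(z,\ell,w)=(\ell,w).
$$
By the definition of the blow-up, $\tilde{V}$ is the open subset $\{z\in P\}$ of $L$.
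Here $\pi(z,\ell,w)=(z,w)$, and $j$ is the zero section, so that $j^{*}\tau^{*}=\mathrm{id}$.
We first deduce the proposition from the next lemma, and then prove the lemma.

\begin{lem}\label{local}
Let $V$ be an adapted chart and let $\alpha\in\A^{p,q}(\tilde{V})$ be $\db$-closed.
\begin{itemize}
\item[(i)] If $q=0$, then $\alpha=\pi^{*}\eta$ for a holomorphic form $\eta$ on $V$.
\item[(ii)] If $q\geq1$, then $[\alpha]=\tau^{*}[h\wedge\beta]$ in $H^{p,q}_{\db}(\tilde{V})$ for a $\db$-closed form $\beta\in\A^{p-1,q-1}(E_{V})$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Proposition \ref{general}]
For $U\subset X$ open, the morphism of double complexes
$$
\lambda:\A(E_{U})\to\A(Z_{U}),\qquad\lambda(\beta)=\rho_{*}(h^{r-1}\wedge\beta),
$$
satisfies $\lambda\rho^{*}=\mathrm{id}$.
Put $\Q(U)=\ker\lambda$, so that $\A(E_{U})=\rho^{*}\A(Z_{U})\oplus\Q(U)$ as double complexes.
It follows that $\rho^{*}$ is injective on $H_{\sharp}$, and that the projection $1-\rho^{*}\lambda$ identifies
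\begin{equation}\label{quotient}
H_{\sharp}(E_{U})/\rho^{*}H_{\sharp}(Z_{U})=H_{\sharp}(\Q(U)).
\end{equation}
Consider the morphism of double complexes
\begin{equation}\label{Phi}
\Phi_{U}:\A(\tilde{U})\longrightarrow\D(U)\oplus\Q(U),\qquad
\alpha\longmapsto\bigl(\pi_{*}\alpha,\,(1-\rho^{*}\lambda)j^{*}\alpha\bigr).
\end{equation}
It commutes with conjugation.
By Lemma \ref{algebra}, \eqref{currents} and \eqref{quotient}, it is enough to prove that $\Phi_{X}$ induces an isomorphism on $H_{\db}$.

As $U$ varies, $\Phi$ is a morphism of sheaves on $X$.
In each bidegree these sheaves are modules over the smooth functions on $X$ (for $\Q$, because $\lambda$ is linear over them), so they are fine.
By (F3), it suffices to show that $\Phi_{V}$ induces an isomorphism on $H^{p,q}_{\db}$ for all $V$ in a basis of the topology.
If $V\cap Z=\emptyset$, this is (F1).
So let $V$ be an adapted chart.

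Suppose that $q\geq1$.
Since $V$ and $Z_{V}$ are polydiscs, (F1) and \eqref{quotient} identify the map in question with $j^{*}:H^{p,q}_{\db}(\tilde{V})\to H^{p,q}_{\db}(E_{V})$.
Its right inverse $\tau^{*}$ is onto by Lemma \ref{local} (ii), so it is bijective.

Suppose that $q=0$.
By Lemma \ref{local} (i) and $\pi_{*}\pi^{*}=\mathrm{id}$, the map $\pi_{*}:H^{p,0}_{\db}(\tilde{V})\to H^{p,0}_{\db}(V)$ is bijective.
If $\gamma$ is a holomorphic form on $E_{V}$, the same lemma gives $\tau^{*}\gamma=\pi^{*}\eta$ on $\tilde{V}$ with $\eta$ holomorphic.
Applying $j^{*}$ yields $\gamma=\rho^{*}\iota^{*}\eta$.
Hence
\begin{equation}\label{Q0}
H^{p,0}_{\db}(\Q(V))=0,
\end{equation}
and $\Phi_{V}$ induces an isomorphism in this case too.
\end{proof}

For Lemma \ref{local} we need an observation about arbitrary line bundles.

\begin{lem}\label{line}
Let $\tau:L\to M$ be a Hermitian holomorphic line bundle with first Chern form $c$.
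Let $\alpha$ be a smooth $\db$-closed form on the total space $L$ such that $\tau$ is proper on $\supp\alpha$.
Then $[\alpha]=\tau^{*}[c\wedge\tau_{*}\alpha]$ in $H_{\db}(L)$.
\end{lem}

\begin{proof}
Let $p_{1},p_{2}:L\times_{M}L\to L$ be the projections.
The section $(v_{1},v_{2})\mapsto v_{1}-v_{2}$ of the line bundle $(\tau p_{2})^{*}L$ is transverse to the zero section, and its zero set is the diagonal $\Gamma$.
By (F2), $[\Gamma]-p_{2}^{*}\tau^{*}c=\db g$ for a current $g$.
Multiplying by the smooth $\db$-closed form $p_{2}^{*}\alpha$ gives
$$
[\Gamma]\wedge p_{2}^{*}\alpha-p_{2}^{*}(\tau^{*}c\wedge\alpha)=\db(g\wedge p_{2}^{*}\alpha).
$$
The hypothesis makes $p_{1}$ proper on $p_{2}^{-1}(\supp\alpha)$, so we may apply $p_{1*}$.
The first term becomes $\alpha$, since $p_{1}$ and $p_{2}$ restrict to the same isomorphism $\Gamma\to L$.
For the second we use $p_{1*}p_{2}^{*}=\tau^{*}\tau_{*}$, which holds because the bundle $p_{1}$ is the pull-back of $\tau$ along $\tau$.
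We obtain
$$
\alpha-\tau^{*}(c\wedge\tau_{*}\alpha)=\db\,p_{1*}(g\wedge p_{2}^{*}\alpha),
$$
and (F1) gives the assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
The current $\pi_{*}\alpha$ on the polydisc $V$ is $\db$-closed, and it coincides with $\alpha$ on $V\setminus Z_{V}=\tilde{V}\setminus E_{V}$.

(i) By (F1), $\eta=\pi_{*}\alpha$ is a holomorphic form.
The forms $\pi^{*}\eta$ and $\alpha$ agree outside $E_{V}$, hence everywhere.

(ii) By (F1), the current $\pi_{*}\alpha$ is $\db$-exact on $V$.
Restricting to $\tilde{V}\setminus E_{V}$ and using (F1) on that manifold, we find a smooth form $u$ on it with $\db u=\alpha$.
Choose a smooth function $\chi=\chi(z)$ with compact support in $P$ and equal to $1$ near $0$.
Then $(1-\chi)u$ extends by zero across $E_{V}=\{z=0\}$, and
$$
\alpha'=\alpha-\db\bigl((1-\chi)u\bigr)
$$
is a smooth form on $\tilde{V}$ in the class of $\alpha$.
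It vanishes outside $\{z\in\supp\chi\}$, a closed subset of $L$ which lies in $\tilde{V}$ and on which $\tau$ is proper.
Extend $\alpha'$ by zero to $L$, apply Lemma \ref{line} with $c=-h$, and restrict back to $\tilde{V}$.
This proves the claim with $\beta=-\tau_{*}\alpha'$.
\end{proof}

\subsection{Case of $p=0$ or $q=0$}

\begin{proof}[Proof of Theorem \ref{Thm1} \textup{(ii)}]
Adapted charts cover $Z$, so by \eqref{Q0} every $\db$-closed element of $\Q^{p,0}(X)$ is zero.
Thus $H^{p,0}_{BC}(\Q(X))=0$.
By Proposition \ref{general} and \eqref{quotient}, $\pi_{*}$ is then an isomorphism on $H^{p,0}_{BC}$.
Conjugation gives the bidegrees $(0,q)$.
\end{proof}

\section{Non-K\"ahlerness degrees of threefolds}\label{threefolds}

On a compact complex manifold $M$ the Bott-Chern and Aeppli cohomologies are finite dimensional \cite{Sch07}.
Put $h^{k}_{\sharp}(M)=\sum_{p+q=k}\dim H^{p,q}_{\sharp}(M)$, and let $b_{k}(M)$ be the $k$-th Betti number.

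\begin{defn}
The $k$-th \emph{non-K\"ahlerness degree} of $M$ is
$$
\Delta^{k}(M)=h^{k}_{BC}(M)+h^{k}_{A}(M)-2b_{k}(M).
$$
\end{defn}

This agrees with the definition in \cite{YY17}, by the duality $h^{k}_{A}(M)=h^{2\dim M-k}_{BC}(M)$ of \cite{Sch07}.
As in \cite{YY17}, we combine the blow-up formula with two known theorems.

\begin{thm}[{\cite[Theorem B]{AT13}}]\label{AT}
A compact complex manifold $M$ satisfies the $\partial\db$-Lemma exactly when $\Delta^{k}(M)=0$ for all $k$.
\end{thm}

\begin{thm}[{\cite[Theorem 0.3.1]{AKMW02}}]\label{WFT}
Every bimeromorphic map of compact complex manifolds is a finite composition of blow-ups of compact complex manifolds along smooth centres and of inverses of such blow-ups.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Thm2}]
By Theorem \ref{WFT}, we need only compare a threefold $X$ with its blow-up $\tilde{X}$ along a point or a smooth curve $Z$.
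Counting dimensions in Proposition \ref{general} for $\sharp=BC,A,dR$ gives
$$
\Delta^{k}(\tilde{X})-\Delta^{k}(X)=\Delta^{k}(E)-\Delta^{k}(Z).
$$
The centre $Z$ is compact K\"ahler, and hence so is the projective bundle $E$ \cite[Proposition 3.18]{Voi02}.
Both therefore satisfy the $\partial\db$-Lemma, and the right-hand side vanishes by Theorem \ref{AT}.
The same theorem then gives the assertion on the $\partial\db$-Lemma.
\end{proof}

\section{Concluding remark}\label{remark}

So far we have not used the factor $h$ in Lemma \ref{local} (ii).
It yields the projective bundle formula for $E$, and with it the explicit blow-up formula proposed in \cite[Section 5]{YY17} and proved in \cite{Ste18a}.

\begin{prop}\label{explicit}
In the setting of Section \ref{blow-up}, for all $p$ and $q$,
$$
H^{p,q}_{BC}(E)\cong\bigoplus_{i=0}^{r-1}H^{p-i,q-i}_{BC}(Z),
\qquad
H^{p,q}_{BC}(\tilde{X})\cong H^{p,q}_{BC}(X)\oplus\bigoplus_{i=1}^{r-1}H^{p-i,q-i}_{BC}(Z).
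$$
\end{prop}

\begin{proof}
In view of Proposition \ref{general}, both formulae follow if
$$
\bigoplus_{i=0}^{r-1}\A^{\bullet-i,\bullet-i}(Z)\longrightarrow\A^{\bullet,\bullet}(E),\qquad(\eta_{i})\longmapsto\sum_{i}h^{i}\wedge\rho^{*}\eta_{i},
$$
induces an isomorphism on $H_{BC}$.
By Lemma \ref{algebra} and (F3), it suffices to check this for $H_{\db}$ over an adapted chart $V=P\times W$.
Since $W$ is a polydisc, we must show that
$$
\psi:H^{p-q,0}_{\db}(W)\longrightarrow H^{p,q}_{\db}(E_{V}),\qquad\eta\longmapsto[h^{q}\wedge\rho^{*}\eta],
$$
is bijective for $0\leq q<r$, and that its target is zero for $q\geq r$.

For $q=0$ the map $\psi$ is onto by \eqref{Q0}.
For $q\geq1$ and $\gamma\in H^{p,q}_{\db}(E_{V})$, Lemma \ref{local} (ii) gives $\tau^{*}\gamma=\tau^{*}[h\wedge\beta]$, and applying $j^{*}$ gives $\gamma=[h\wedge\beta]$.
By induction on $q$, the map $\psi$ is always onto.
For $q<r$ it has the left inverse $\gamma\mapsto\rho_{*}(h^{r-1-q}\wedge\gamma)$.
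For $q\geq r$ it is zero, because on $E_{V}=\PP^{r-1}\times W$ the class of $h$ is pulled back from $\PP^{r-1}$.
\end{proof}

\begin{thebibliography}{AKMW02}

\bibitem[AKMW02]{AKMW02}
D. Abramovich, K. Karu, K. Matsuki, J. W{\l}odarczyk,
\emph{Torification and factorization of birational maps},
J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem[ASTT17]{ASTT17}
D. Angella, T. Suwa, N. Tardini, A. Tomassini,
\emph{Note on Dolbeault cohomology and Hodge structures up to bimeromorphisms},
arXiv:1712.08889.

\bibitem[AT13]{AT13}
D. Angella, A. Tomassini,
\emph{On the $\partial\db$-Lemma and Bott-Chern cohomology},
Invent. Math. \textbf{192} (2013), 71--81.

\bibitem[BT82]{BT82}
R. Bott, L. W. Tu,
\emph{Differential Forms in Algebraic Topology},
Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem[DGMS75]{DGMS75}
P. Deligne, P. Griffiths, J. Morgan, D. Sullivan,
\emph{Real homotopy theory of K\"ahler manifolds},
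Invent. Math. \textbf{29} (1975), 245--274.

\bibitem[Dem12]{Dem12}
J.-P. Demailly,
\emph{Complex Analytic and Differential Geometry},
online book, 2012.

\bibitem[GH78]{GH78}
P. Griffiths, J. Harris,
\emph{Principles of Algebraic Geometry},
Wiley, 1978.

\bibitem[Gro85]{Gro85}
M. Gros,
\emph{Classes de Chern et classes de cycles en cohomologie de Hodge-Witt logarithmique},
M\'em. Soc. Math. France (N.S.) \textbf{21} (1985).

\bibitem[GN02]{GN02}
F. Guill\'en, V. Navarro Aznar,
\emph{Un crit\`ere d'extension des foncteurs d\'efinis sur les sch\'emas lisses},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{95} (2002), 1--91.

\bibitem[LR26]{LR26}
W. Liu, S. Rao,
\emph{Bimeromorphic invariance of $\partial\db$-property and blow-up formulae I: counterexamples and derived category approach},
arXiv:2609.23469.

\bibitem[Men18]{Men18}
L. Meng,
\emph{Leray-Hirsch theorem and blow-up formula for Dolbeault cohomology},
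arXiv:1806.11435.

\bibitem[Men20]{Men20}
L. Meng,
\emph{Blow-up formulae for twisted cohomologies with supports},
arXiv:2010.03102.

\bibitem[RYY18]{RYY18}
S. Rao, S. Yang, X. Yang,
\emph{Dolbeault cohomologies of blowing up complex manifolds II: bundle-valued case},
arXiv:1809.07277.

\bibitem[Sch07]{Sch07}
M. Schweitzer,
\emph{Autour de la cohomologie de Bott-Chern},
arXiv:0709.3528.

\bibitem[Ste18a]{Ste18a}
J. Stelzig,
\emph{The double complex of a blow-up},
arXiv:1808.02882.

\bibitem[Ste18b]{Ste18b}
J. Stelzig,
\emph{On the structure of double complexes},
arXiv:1812.00865.

\bibitem[Voi02]{Voi02}
C. Voisin,
\emph{Hodge Theory and Complex Algebraic Geometry I},
Cambridge University Press, 2002.

\bibitem[Wel74]{Wel74}
R. O. Wells,
\emph{Comparison of de Rham and Dolbeault cohomology for proper surjective mappings},
Pacific J. Math. \textbf{53} (1974), 281--300.

\bibitem[YY17]{YY17}
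S. Yang, X. Yang,
\emph{Bott-Chern blow-up formula and bimeromorphic invariance of the $\partial\db$-Lemma for threefolds},
arXiv:1712.08901.

\bibitem[YY22]{YY22}
S. Yang, X. Yang,
\emph{Bott-Chern hypercohomology and bimeromorphic invariants},
arXiv:2204.07938.

\end{thebibliography}

\end{document}
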